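\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ubd}{\overline{\dim}_{\mathrm B}\,}
\newcommand{\lbd}{\underline{\dim}_{\mathrm B}\,}
\newcommand{\bd}{\dim_{\mathrm B}}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bff}{\mathbf f}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Inhomogeneous self-affine carpets with arbitrary condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

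\begin{abstract}
We compute the upper and lower box dimensions of inhomogeneous self-affine carpets, with no assumption on the condensation set. The results cover every planar system of diagonal and anti-diagonal maps satisfying the open set condition. We also find the exact range of the two dimensions when only the box dimensions of the condensation set and its projections are prescribed. To handle overlapping projections, we combine a construction of large free subsystems with the recent solution of the exact overlaps conjecture. This shows that the `expected formula' for upper box dimension holds for every inhomogeneous self-similar set in the line. Finally, we treat triangular systems, which completes the computation of the upper box dimension of planar inhomogeneous self-affine sets under the strong open set condition.
\\ \\
\emph{Mathematics Subject Classification} 2020: primary: 28A80; secondary: 37C45.
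\\ \\
\emph{Key words and phrases}: inhomogeneous attractor, self-affine carpet, box dimension, exact overlaps.
\end{abstract}

\section{Introduction}

An inhomogeneous attractor is obtained by placing a copy of a fixed compact set in every cylinder of an iterated function system (IFS). Fraser \cite{Fcarpets} discovered that, for self-affine carpets, the upper box dimension of the result can exceed the dimensions of both ingredients. He computed it under a regularity assumption on the compact set, and showed that his formula can fail without that assumption. In this paper we find the formula which holds in general, together with its counterpart for lower box dimension.

\subsection{Inhomogeneous attractors: structure and dimension}

Let $\{S_i\}_{i\in\I}$ be a finite family of contractions of $\R^n$, with attractor $F_\emptyset$, and let $C$ be a non-empty compact set, the \emph{condensation set}. The \emph{inhomogeneous attractor}, introduced in \cite{BD}, is the unique compact set with
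\[
F_C \ = \ C\cup\bigcup_{i\in\I}S_i(F_C).
\]
Write $\I^*$ for the set of finite words over $\I$, including the empty word, and $S_\bi=S_{i_1}\circ\dots\circ S_{i_k}$ for $\bi=i_1\dots i_k$. Then $F_C$ is the union of $F_\emptyset$ and the sets $S_\bi(C)$, so its Hausdorff dimension is $\max\{\hd F_\emptyset,\hd C\}$. The box dimensions are more delicate. If $N_\delta(E)$ is the least number of closed axis-parallel cubes of side $\delta$ covering $E$, then $\ubd E$ and $\lbd E$ are the upper and lower limits of $\log N_\delta(E)/\log(1/\delta)$ as $\delta\to0$. The \emph{expected formula} is
\begin{equation}\label{expected}
\ubd F_C \ = \ \max\{\ubd F_\emptyset,\ \ubd C\}.
\end{equation}
Recall that the \emph{open set condition} (OSC) asks for a non-empty bounded open set $U$ whose images $S_i(U)$ are disjoint subsets of $U$. The \emph{strong} OSC asks in addition that $U$ meets $F_\emptyset$.

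For similarities satisfying the OSC, (\ref{expected}) was proved in \cite{Fsim}, following \cite{OS}. Baker, Fraser and M\'ath\'e \cite{BFM} proved it under the weak separation property, and gave overlapping counterexamples in the plane and in higher dimensions. The lower box dimension does not obey the analogous formula \cite{Fsim}. It was computed for separated self-conformal systems by Orgov\'anyi and Rutar \cite{OR}. For affine systems, Burrell and Fraser \cite{BF} proved that $\ubd F_C$ is at most the maximum of $\ubd C$ and the affinity dimension, and Wu \cite{Wu} extended this bound to $C^1$ systems. The bound gives (\ref{expected}) when $F_\emptyset$ attains the affinity dimension, but carpets often do not.

\subsection{Self-affine carpets}

Let $S_i(x)=A_ix+z_i$ be invertible affine contractions of $\R^2$. We call the IFS a \emph{carpet} if it satisfies the OSC and each $A_i$ is diagonal or anti-diagonal. The carpet is \emph{diagonal} if every $A_i$ is diagonal. This includes the classes of Lalley--Gatzouras \cite{LG}, Bara\'nski \cite{Ba}, Feng--Wang \cite{FW} and Fraser \cite{Fbox}. Let $A_\bi$ be the linear part of $S_\bi$, and let $c_\bi$ and $d_\bi$ be the lengths of its first and second columns. The first two classes are diagonal. In the Lalley--Gatzouras class the rectangles $S_i([0,1]^2)$ are arranged in columns and $c_i\geq d_i$. In the Bara\'nski class they are cells of a grid.

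Let $\pi_1,\pi_2$ be the coordinate projections and put
\[
s_j=\bd\pi_j(F_\emptyset),\qquad a_j=\ubd\pi_j(C),\qquad b=\ubd C.
\]
The sets $\pi_j(F_\emptyset)$ are self-similar or graph-directed self-similar, so their box dimensions exist and equal their Hausdorff dimensions \cite{Fa, Fbox}. For a non-diagonal carpet $s_1=s_2$.

The main theorem of \cite{Fcarpets} concerns the Lalley--Gatzouras and Bara\'nski classes. It assumes that the Assouad dimensions of the projections of $C$ satisfy
\[
\textbf{(A)}\qquad \dim_{\mathrm A}\pi_j(C)\leq\max\{a_j,s_j\}\qquad (j=1,2),
\]
and concludes that $\ubd F_C=\max\{b,\overline s_A,\overline s_B\}$. Here, with $\tau_j=\max\{a_j,s_j\}$,
\[
\sum_{i\in\I}c_i^{\tau_1}d_i^{\overline s_A-\tau_1}=1,\qquad \sum_{i\in\I}c_i^{\overline s_B-\tau_2}d_i^{\tau_2}=1,
\]
and $\overline s_B$ may be omitted in the Lalley--Gatzouras class. That paper leaves open the upper box dimension without (A), the lower box dimension, and the extension to the classes of \cite{FW, Fbox}. We address all three.

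\section{Results}

The information about $C$ that we need is how it is covered by rectangles. For $u,v\geq0$, let $N_{u,v}(E)$ be the least number of closed axis-parallel rectangles of width $e^{-u}$ and height $e^{-v}$ covering $E$. For $s>b$ define
\begin{align*}
t_1(s)&=\inf\Big\{t\in\R:\ \sup_{u\geq v\geq0}e^{-sv-t(u-v)}N_{u,v}(C)<\infty\Big\},\\
t_2(s)&=\inf\Big\{t\in\R:\ \sup_{v\geq u\geq0}e^{-su-t(v-u)}N_{u,v}(C)<\infty\Big\}.
\end{align*}
These functions are non-increasing, and
\begin{equation}\label{tbounds}
a_j\ \leq\ t_j(s)\ \leq\ \dim_{\mathrm A}\pi_j(C).
\end{equation}
For $j=1$, the first inequality follows by taking $v=0$. For the second, cover $C$ by squares of side $e^{-v}$ and then cover the projection of the part of $C$ in each square. Put
\[
\tau_j(s)=\begin{cases}\max\{s_j,\,t_j(s)\}&\text{for diagonal carpets,}\\ \max\{s_1,\,t_1(s),\,t_2(s)\}&\text{otherwise.}\end{cases}
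\]
For a diagonal carpet let $\rho(p,q)=\sum_{i\in\I}c_i^pd_i^q$. Otherwise let $X(p,q)$ and $Y(p,q)$ be the parts of this sum coming from the diagonal and anti-diagonal maps. Then, as in \cite{Mo}, let $\rho(p,q)$ be the spectral radius of
\[
\begin{pmatrix}X(p,q)&Y(p,q)\\ Y(q,p)&X(q,p)\end{pmatrix}.
\]

\begin{thm}\label{upper}
For every carpet and every non-empty compact set $C\subset\R^2$,
\begin{equation}\label{formula}
\ubd F_C=\inf\Big\{s>b:\ \rho\big(\tau_1(s),s-\tau_1(s)\big)<1\ \text{ and }\ \rho\big(s-\tau_2(s),\tau_2(s)\big)<1\Big\}.
\end{equation}
In the Lalley--Gatzouras class the second condition may be omitted.
\end{thm}

By (\ref{tbounds}), assumption (A) makes each $\tau_j$ constant, and we recover the formula of \cite{Fcarpets}.

The lower box dimension depends on the scales at which $C$ is large, so its formula involves the whole function $\beta(u,v)=\log N_{u,v}(C)$. Let
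\[
\gamma_1(u)=\sup_{0\leq w\leq u}\{\beta(w,0)+s_1(u-w)\},\qquad
\gamma_2(u)=\sup_{0\leq w\leq u}\{\beta(0,w)+s_2(u-w)\}.
\]
For a non-diagonal carpet, replace both of these functions by their maximum. Finally, for $x,y\geq0$ let
\[
H(x,y)=\inf\{px+qy:\ p,q\geq0,\ \rho(p,q)<1\}.
\]

\begin{thm}\label{lower}
For every carpet and every non-empty compact set $C\subset\R^2$, we have $\log N_{e^{-T}}(F_C)=\Gamma(T)+o(T)$ as $T\to\infty$, where
\[
\Gamma(T)=\sup_{0\leq u,v\leq T}\Big\{H(T-u,T-v)+\max\{\beta(u,v),\gamma_1(u),\gamma_2(v)\}\Big\}.
\]
In particular, $\lbd F_C=\liminf_{T\to\infty}\Gamma(T)/T$.
\end{thm}

We can also say exactly what the numbers $a_1,a_2,b$ alone tell us. They always satisfy
\begin{equation}\label{triple}
0\leq a_1,a_2\leq1,\qquad \max\{a_1,a_2\}\leq b\leq a_1+a_2.
\end{equation}
For $s>b$ define
\[
t_j^+(s)=\begin{cases}a_j+\big(\min\{1,b\}-a_j\big)\dfrac{a_1+a_2-s}{a_1+a_2-b}&\text{if }s<a_1+a_2,\\[2mm] a_j&\text{if }s\geq a_1+a_2.\end{cases}
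\]
Let $D_-$ and $D_+$ be the values of the right hand side of (\ref{formula}) when the functions $t_j$ are replaced by $a_j$ and by $t_j^+$ respectively.

\begin{thm}\label{range}
Fix a carpet and numbers $a_1,a_2,b$ satisfying (\ref{triple}).
\begin{itemize}
\item[(1)] If $\pi_1(C),\pi_2(C),C$ have upper box dimensions $a_1,a_2,b$, then $D_-\leq\ubd F_C\leq D_+$.
\item[(2)] If their box dimensions exist and equal $a_1,a_2,b$, then also $D_-\leq\lbd F_C$.
\item[(3)] Whenever $D_-\leq x\leq y\leq D_+$, there is a compact set $C\subset[0,1]^2$ as in (2) with $\lbd F_C=x$ and $\ubd F_C=y$.
\end{itemize}
\end{thm}

The lower bounds are those of \cite{Fcarpets} for the classes considered there.

As pointed out in \cite{Fcarpets}, the obstacle to treating more general carpets is that $\pi_j(F_C)$ is an inhomogeneous self-similar set with overlaps. The next theorem removes this obstacle. It answers \cite[Question 2.4]{Fsim} in the line, the only dimension not excluded by the examples in \cite{BFM}. For separated systems a formula of this kind is given in \cite{OR}.

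\begin{thm}\label{line}
Let $K$ be the attractor of any finite family of contracting similarities of $\R$, let $\sigma=\hd K$, and let $K_C$ be the inhomogeneous attractor with non-empty compact condensation set $C\subset\R$. Then
\[
\log N_{e^{-u}}(K_C)=\sup_{0\leq w\leq u}\{\log N_{e^{-w}}(C)+\sigma(u-w)\}+o(u).
\]
In particular, (\ref{expected}) holds. The same asymptotic formula holds at each vertex of a strongly connected graph-directed system, with $N_{e^{-w}}(C)$ replaced by its maximum over the condensation sets.
\end{thm}

The proof uses the following statement, formerly the exact overlaps conjecture.

\medskip\noindent
\textbf{Theorem (EO).} \emph{If finitely many contracting similarities of $\R$, with ratios $r_i$, freely generate a semigroup, then their attractor has Hausdorff dimension $\min\{1,s\}$, where $\sum_i|r_i|^s=1$.}

\medskip
For algebraic ratios this is due to Rapaport \cite{Ra}. The general case is proved in the recent preprints \cite{OAI} and \cite{KK}. We do not assume that our systems are free, so the main step towards Theorem \ref{line} is to find free subsystems which are large enough (Proposition \ref{free}). Theorem (EO) is used only for the upper bound in Theorem \ref{line}. \emph{It is not needed for any of our results on the Lalley--Gatzouras and Bara\'nski classes}, and the case proved in \cite{Ra} suffices whenever the matrix entries are algebraic.

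Our last theorem goes beyond carpets.

\begin{thm}\label{triangular}
Suppose that the IFS satisfies the strong OSC, and that the matrices
\[
A_i=\begin{pmatrix}\pm c_i&0\\ *&\pm d_i\end{pmatrix},\qquad 0<c_i,d_i<1,
\]
are not simultaneously diagonalisable. Then (\ref{formula}) holds for every non-empty compact $C$, with
\[
\rho(p,q)=\sum_{i\in\I}c_i^pd_i^q,\qquad \tau_1(s)=\max\{s_1,t_1(s)\},\qquad \tau_2(s)=\min\{1,s\}.
\]
\end{thm}

\begin{cor}\label{all}
Take any IFS of invertible affine contractions of $\R^2$ satisfying the strong OSC. If the linear parts preserve a line or a pair of lines, then in suitable coordinates $\ubd F_C$ is given by Theorem \ref{upper} or Theorem \ref{triangular}. Otherwise it is given by (\ref{expected}).
\end{cor}

The last sentence of the corollary follows from known results \cite{BHR, BF, Fsim}. We do not compute the lower box dimension for affine systems other than carpets.

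\section{Examples}

\subsection{Fractal combs}\label{combs}

Following \cite{Fcarpets}, take the four maps $(x,y)\mapsto(x/2,(y+k)/4)$, $k=0,1,2,3$. Here $F_\emptyset=\{0\}\times[0,1]$, $s_1=0$, $s_2=1$ and $H(x,y)=\min\{2x,y\}$. For every $C$, Theorems \ref{upper} and \ref{lower} give
\[
\ubd F_C=\inf\{s>b:\ s>1+t_1(s)/2\}
\]
and
\[
\lbd F_C=\liminf_{T\to\infty}\ \frac1T\sup_{0\leq y\leq T}\{y+\beta(T-y/2,\,T-y)\}.
\]
Take $(a_1,a_2,b)=(1/2,1,1)$. Then $t_1^+(s)=2-s$ for $1<s<3/2$, so $D_-=5/4$ and $D_+=4/3$. By Theorem \ref{range}, every pair $5/4\leq x\leq y\leq4/3$ occurs as the lower and upper box dimensions of a comb with these data. In particular, the box dimension of $F_C$ need not exist even if those of $C$ and its projections do. This cannot happen under (A) \cite[Corollary 2.2]{Fcarpets}.

\subsection{The example of Fraser and Orponen}

To show that (A) cannot simply be dropped, \cite[Section 3.2]{Fcarpets} uses the same IFS and a set $C$ suggested by Orponen. This set has $a_1=1/2$ and $b=1$, and it is shown there that $\ubd F_C\geq4/3$. Since $t_1^+$ is non-decreasing in $a_2\leq1$, Theorem \ref{range} gives $\ubd F_C\leq4/3$. The dimension is therefore exactly $4/3$, and no set with these values of $a_1$ and $b$ gives more.

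\section{Proofs}

We write $f\lesssim g$ if $f$ is at most a constant multiple of $g$, and $f\asymp g$ if also $g\lesssim f$. The constants never depend on the scale. We also write $x_+=\max\{x,0\}$. The use of stoppings, and of families of words with a common linear part, follows \cite{Fcarpets}.

\subsection{Preliminary results}

Fix a carpet. Appending one letter to a word multiplies the vector of sums
\[
\Big(\sum_{\bi\in\I^k}c_\bi^pd_\bi^q,\ \sum_{\bi\in\I^k}c_\bi^qd_\bi^p\Big)
\]
by the matrix used to define $\rho$. Hence, in both the diagonal and non-diagonal cases,
\begin{equation}\label{rho}
\rho(p,q)<1\quad\Longleftrightarrow\quad\sum_{\bi\in\I^*}c_\bi^pd_\bi^q<\infty.
\end{equation}
Let $\mathcal A=\{A_\bi:\bi\in\I^*\}$. For $A\in\mathcal A$, let $n(A)$ be the number of words with linear part $A$. Let $c_A,d_A$ be the lengths of its columns, and let $\alpha_1(A)\geq\alpha_2(A)$ be the same two numbers in order. We abbreviate $\alpha_j(A_\bi)$ to $\alpha_j(\bi)$. We will often use the following two facts.

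\begin{itemize}
\item[(F1)] The number of $A\in\mathcal A$ with $\alpha_1(A)\geq\delta$ is bounded by a polynomial in $\log(1/\delta)$. Hence $\sum_{A\in\mathcal A}\alpha_1(A)^\eps<\infty$ for all $\eps>0$.
\item[(F2)] $n(AB)\geq n(A)n(B)$. Moreover, for each $A\in\mathcal A$ there is a diagonal $A'\in\mathcal A$ with $n(A')\geq n(A)$, $c_{A'}\asymp c_A$ and $d_{A'}\asymp d_A$.
\end{itemize}
For (F1), note that the non-zero entries of such an $A$ are, up to sign, products of $O(\log(1/\delta))$ numbers from a fixed finite set. For (F2), note that of two distinct words with the same linear part, neither is a prefix of the other. If $A$ is anti-diagonal, take $A'=A_iA$ for a fixed anti-diagonal $A_i$.

\begin{lma}\label{sep}
Uniformly in $A\in\mathcal A$ and $0<\delta\leq\alpha_2(A)$,
\begin{equation}\label{key}
n(A)\,N_{\log(c_A/\delta),\,\log(d_A/\delta)}(F_C)\ \lesssim\ N_\delta(F_C).
\end{equation}
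Also $n(A)\,c_A^{s_1}d_A^{s_2}\lesssim1$.
\end{lma}

\begin{proof}
Write the maps with linear part $A$ as $S_\bi(x)=A(x+y_\bi)$. By the OSC the sets $U+y_\bi$ are disjoint, so the points $y_\bi$ are separated by a constant independent of $A$. A rectangle with sides at most $1$ therefore meets boundedly many of the sets $F_C+y_\bi\subset A^{-1}(F_C)$. Since $A^{-1}$ maps a square of side $\delta$ to a rectangle of width $\delta/c_A$ and height $\delta/d_A$, we get (\ref{key}).

If $A$ is diagonal, the same argument gives
\[
n(A)\lesssim N_1\big(A^{-1}(F_\emptyset)\big)\leq N_{c_A}(\pi_1F_\emptyset)\,N_{d_A}(\pi_2F_\emptyset).
\]
Apply this to $A^k$, use (F2), take $k$th roots and let $k\to\infty$. We obtain $n(A)c_A^{s_1}d_A^{s_2}\leq1$. The general case follows from (F2).
\end{proof}

Given numbers $s$, $\tau_1\geq s_1$ and $\tau_2\geq s_2$, define
\[
\psi(A)=\begin{cases}c_A^{\tau_1}d_A^{s-\tau_1}&\text{if }c_A\geq d_A,\\ c_A^{s-\tau_2}d_A^{\tau_2}&\text{if }c_A<d_A.\end{cases}
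\]
Thus $\psi=\alpha_2^s(\alpha_1/\alpha_2)^{\tau_j}$ for the appropriate $j$, and $\psi$ is non-decreasing in $\tau_1$ and $\tau_2$. When $\tau_j=\tau_j(s)$ we write $\psi^s$ for $\psi$.

\begin{lma}\label{series}
\begin{itemize}
\item[(1)] $\sum_{\bi}\psi(A_\bi)<\infty$ if and only if $\rho(\tau_1,s-\tau_1)<1$ and $\rho(s-\tau_2,\tau_2)<1$.
\item[(2)] If $n(A)\psi(A)\leq1$ for all diagonal $A\in\mathcal A$, then $\sum_\bi\psi(A_\bi)\alpha_2(\bi)^\eps<\infty$ for all $\eps>0$.
\end{itemize}
\end{lma}

\begin{proof}
The ratio of $c^{\tau_1}d^{s-\tau_1}$ to $c^{s-\tau_2}d^{\tau_2}$ is $(c/d)^{\tau_1+\tau_2-s}$. If $s\leq\tau_1+\tau_2$, then $\psi$ is the larger of the two expressions, and (1) follows from (\ref{rho}). If $\eta=s-\tau_1-\tau_2>0$, then both expressions are at most $c^{s_1}d^{s_2}\alpha_1^\eta$. By Lemma \ref{sep} and (F1) both are summable over $\I^*$, so both sides of (1) are true. In (2), fact (F2) gives $n(A)\psi(A)\lesssim1$ for all $A\in\mathcal A$, and we apply (F1).
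\end{proof}

For $\delta\in(0,1]$, let $\I_\delta$ be the set of words with $\alpha_2(\bi)<\delta$ which have no proper prefix with this property. Such words satisfy $\alpha_2(\bi)\asymp\delta$. Iterating the equation defining $F_C$ gives
\begin{equation}\label{decomp}
F_C=\bigcup_{\alpha_2(\bi)\geq\delta}S_\bi(C)\ \cup\bigcup_{\bi\in\I_\delta}S_\bi(F_C).
\end{equation}
Let $\pi_\bi=\pi_1$ if $c_\bi\geq d_\bi$, and $\pi_\bi=\pi_2$ otherwise. Then
\begin{equation}\label{cover}
N_\delta(F_C)\lesssim\sum_{\alpha_2(\bi)\geq\delta}N_{\log(c_\bi/\delta),\,\log(d_\bi/\delta)}(C)\ +\sum_{\bi\in\I_\delta}N_{\delta/\alpha_1(\bi)}(\pi_\bi F_C).
\end{equation}

\subsection{Proof of Theorem \ref{line}}

Fix a finite strongly connected directed graph with edge set $\mathcal E$, and a similarity $g_f(x)=r_fx+z_f$ with $0<|r_f|<1$ for each $f\in\mathcal E$. An ordinary IFS is the case of one vertex. Given non-empty compact sets $C_j\subset\R$, the homogeneous and inhomogeneous attractors are the non-empty compact sets satisfying
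\[
K_j=\bigcup_{f:j\to k}g_f(K_k),\qquad E_j=C_j\cup\bigcup_{f:j\to k}g_f(E_k).
\]
The sets $K_j$ have a common Hausdorff dimension $\sigma$. For a path $\bff=f_1\dots f_n$, let $g_\bff=g_{f_1}\circ\dots\circ g_{f_n}$, with ratio $r_\bff$. Let $\bff|_k$ be its prefix of length $k$, and let $\nu(\bff)\in\mathbb Z^{\mathcal E}$ count the occurrences of each edge.

We will rule out relations between maps by the product formula, an idea which goes back to Garsia \cite{Ga}. Since the parameters may be transcendental, we need the formula over finitely generated fields. The next lemma is a simple instance of Moriwaki's construction \cite{Mw}, arranged so that (3) holds.

\begin{lma}\label{product}
Let $\mathbb K\subset\R$ be the field generated by the numbers $r_f$ and $z_f$. There are a measure space $(\Omega,\mu)$, a subset $\Omega_\infty$ of finite measure, and absolute values $|\cdot|_\omega$ on $\mathbb K$, $\omega\in\Omega$, such that:
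\begin{itemize}
\item[(1)] for $x\in\mathbb K\setminus\{0\}$, the function $\omega\mapsto\log|x|_\omega$ is integrable with integral zero;
\item[(2)] $|\cdot|_\omega$ is ultrametric for $\omega\notin\Omega_\infty$;
\item[(3)] the set of $\omega$ with $|r_f|_\omega<1$ for all $f$ has positive measure.
\end{itemize}
\end{lma}

\begin{proof}
Write $\mathbb K=\mathbb K_0(\theta)$, where $\mathbb K_0=\mathbb Q(y)$, the tuple $y=(y_1,\dots,y_l)$ is a transcendence basis, and $\theta$ is algebraic over $\mathbb K_0$. Call $\zeta\in\mathbb C^l$ \emph{generic} if its coordinates are algebraically independent. For such $\zeta$, the embedding $y\mapsto\zeta$ of $\mathbb K_0$ in $\mathbb C$ has $[\mathbb K:\mathbb K_0]$ extensions to $\mathbb K$.

The number $\theta$ is a simple root of its minimal polynomial, and each $r_f$ is a polynomial in $\theta$ over $\mathbb K_0$. By continuity there is a neighbourhood $V\subset\mathbb C^l$ of $y$ such that, for each generic $\zeta\in V$, one of the extensions sends every $r_f$ into the open unit disc. After translating $y$ by a rational vector we may assume that $(1,\dots,1)\in V$.

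Almost every point of the torus $\mathbb T^l=\{\zeta:|\zeta_1|=\dots=|\zeta_l|=1\}$ is generic. (If $l=0$, the torus is a single point.) Let $\Omega_\infty$ consist of all the extensions over the generic points of $\mathbb T^l$, with the absolute values induced from $\mathbb C$. Label the extensions measurably, and use the product of Haar measure and counting measure. This gives (3).

Now let $Q$ range over the irreducible elements of $\mathbb Z[y]$ up to sign, including the rational primes. The logarithmic Mahler measure $\mathrm m(Q)=\int_{\mathbb T^l}\log|Q|$ is non-negative. For each place $\mathfrak p$ of $\mathbb K$ above the $Q$-adic valuation, with residue degree $\deg\mathfrak p$, add to $\Omega$ an atom of mass $\mathrm m(Q)\deg\mathfrak p$, with $|x|_{\mathfrak p}=\exp(-\mathrm{ord}_{\mathfrak p}\,x)$. This gives (2).

Let $x\neq0$. Only finitely many atoms have $|x|_{\mathfrak p}\neq1$. On $\Omega_\infty$, each of $|x|_\omega$ and $|x^{-1}|_\omega$ is bounded by the sum of the moduli of the coefficients of its monic minimal polynomial over $\mathbb K_0$. The logarithm of the modulus of a non-zero rational function is integrable on $\mathbb T^l$, so $\log|x|_\omega$ is integrable. If $\mathrm Nx\in\mathbb K_0$ is the norm of $x$, then
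\begin{align*}
\int_{\Omega_\infty}\log|x|_\omega\,d\mu&=\int_{\mathbb T^l}\log|\mathrm Nx|=\sum_Q\mathrm m(Q)\,\mathrm{ord}_Q(\mathrm Nx)\\
&=\sum_Q\mathrm m(Q)\sum_{\mathfrak p\mid Q}\deg\mathfrak p\ \mathrm{ord}_{\mathfrak p}\,x.
\end{align*}
This cancels the contribution of the atoms, proving (1).
\end{proof}

Let $G_n$ be the set of distinct pairs $(g_\bff,\nu(\bff))$ arising from paths of length $n$. For $\xi\in\R^{\mathcal E}$ put
\[
Z_n(\xi)=\sum_{(g,\nu)\in G_n}e^{\xi\cdot\nu},\qquad P(\xi)=\lim_{n\to\infty}\frac1n\log Z_n(\xi).
\]
Splitting paths shows that $Z_{n+k}\leq Z_nZ_k$, so the limit exists and $Z_n\geq e^{nP}$. The function $P$ is finite, convex and non-decreasing in each coordinate. Adding $t$ to every coordinate of $\xi$ adds $t$ to $P(\xi)$. Let $\ell=(\log|r_f|)_{f\in\mathcal E}$, and let $\|\cdot\|$ denote the maximum norm.

\begin{prop}\label{free}
Suppose that $s>0$ and $P(s\ell)>0$. Then there is a finite family of closed paths at one vertex whose maps have a common ratio $\Lambda$, freely generate a semigroup, and number more than $|\Lambda|^{-s}$.
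\end{prop}

\begin{proof}
A convex function is differentiable almost everywhere. We may therefore choose a point $\xi$ at which $P$ is differentiable, so close to $s\ell$ that $\kappa=P(\xi)-\|\xi-s\ell\|>0$. The gradient $p=\nabla P(\xi)$ is a probability vector. Fix $\eta\in(0,1)$ with $s\eta\|\ell\|<\kappa$. With the notation of Lemma \ref{product}, define the integrable functions
\[
L(\omega)=\sum_fp_f\log|r_f|_\omega,\qquad
\Theta(\omega)=\mathbf 1_{\Omega_\infty}(\omega)+\sum_f\Big(\big|\log|r_f|_\omega\big|+\log\max\{1,|z_f|_\omega\}\Big).
\]
The lemma gives $\int L=0$ and $\int(-L)_+>0$. Fix $\eps>0$ such that
\begin{equation}\label{epschoice}
6\eps\int\Theta\ <\ \eta\int(-L)_+.
\end{equation}

\emph{Step 1: many straight paths.} Call a path $\bff$ of length $n$ \emph{straight} if $\|\nu(\bff|_k)-kp\|\leq\eps n$ for all $k\leq n$. Let $1_f$ be the coordinate vector of the edge $f$. Choose $\lambda>0$ so small that
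\[
P(\xi\pm\lambda1_f)\leq P(\xi)\pm\lambda p_f+\lambda\eps/2\qquad\text{for all }f.
\]
A path which is not straight can be split at a time $k$ with $\pm(\nu(\bff|_k)_f-kp_f)>\eps n$, for some $f$ and some choice of sign. So the elements of $G_n$ represented by such paths contribute to $Z_n(\xi)$ at most
\[
\sum_{k=1}^n\sum_{f,\pm}e^{-\lambda\eps n\mp\lambda kp_f}\,Z_k(\xi\pm\lambda1_f)\,Z_{n-k}(\xi)\ \leq\ e^{nP(\xi)-\lambda\eps n/2+o(n)}.
\]
For large $n$ the remaining elements therefore contribute at least $e^{nP(\xi)}/2$. There are only polynomially many possible vectors $\nu$. Hence there is a set $\mathcal S$ of straight paths of length $n$, with distinct maps, the same endpoints and the same vector $\nu$, such that $|\mathcal S|e^{\xi\cdot\nu}\geq e^{nP(\xi)-o(n)}$. Their common ratio $r$ satisfies
\[
|\mathcal S|\,|r|^s\geq e^{\kappa n-o(n)}.
\]

\emph{Step 2: adding a buffer.} Take the first $\lfloor\eta n\rfloor$ edges of one member of $\mathcal S$. By adding boundedly many edges at each end, extend this to a path $\bw$ from the terminal vertex of the paths in $\mathcal S$ to their initial vertex. The closed paths $\bff\bw$, $\bff\in\mathcal S$, have the common ratio $\Lambda=r\,r_\bw$. For large $n$ the choice of $\eta$ gives $|\mathcal S||\Lambda|^s>1$, and straightness gives
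\begin{equation}\label{buffer}
\|\nu(\bff\bw)-(1+\eta)np\|\leq3\eps n.
\end{equation}

\emph{Step 3: freeness.} We have $g_{\bff\bw}(x)=\Lambda x+g_\bff(0)+r\,g_\bw(0)$. Suppose two different words in these maps have the same composition. They have the same length, and after cancelling their common prefix we obtain a relation
\begin{equation}\label{relation}
\sum_{j=0}^J\Delta_j\Lambda^j=0,\qquad\Delta_0\neq0,
\end{equation}
where each $\Delta_j$ is of the form $g_\bff(0)-g_{\bff'}(0)$ with $\bff,\bff'\in\mathcal S$. Now $g_\bff(0)=\sum_{k=0}^{n-1}r_{\bff|_k}z_{f_{k+1}}$, and straightness gives $\log|r_{\bff|_k}|_\omega\leq nL_++\eps n\Theta$. So for large $n$, uniformly in $\omega$ and $j$,
\[
|\Delta_j|_\omega\leq M(\omega):=\exp(nL_++2\eps n\Theta).
\]
By (\ref{relation}), $|\Delta_0|_\omega\leq M\min\{1,|\Lambda|_\omega\}$ in the ultrametric case. On $\Omega_\infty$ the same holds with an extra factor of $2$: this is trivial if $|\Lambda|_\omega\geq1/2$, and otherwise follows by summing a geometric series. By (\ref{buffer}),
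\[
\log\min\{1,|\Lambda|_\omega\}\leq-(1+\eta)n(-L)_++3\eps n\Theta.
\]
Combining these estimates, for large $n$ we get
\[
\log|\Delta_0|_\omega\leq nL-\eta n(-L)_++6\eps n\Theta.
\]
The left hand side has integral zero, while the right hand side has negative integral by (\ref{epschoice}). This contradiction proves freeness.
\end{proof}

\begin{cor}\label{count}
If $\sigma<1$ and $s>\sigma$, then the number of distinct maps $g_\bff$ with $|r_\bff|\geq r$ is $\lesssim r^{-s}$.
\end{cor}

\begin{proof}
Suppose $P(s\ell)>0$ for some $s>\sigma$. The system given by Proposition \ref{free} has its attractor inside one of the sets $K_j$. By Theorem (EO) this attractor has dimension at least $\min\{1,s\}>\sigma$, which is impossible. Since $s\mapsto P(s\ell)$ is strictly decreasing, it follows that $P(s\ell)<0$ for all $s>\sigma$. Thus $\sum_nZ_n(s\ell)<\infty$. This series bounds the sum of $|r_\bff|^s$ over distinct maps, and the result follows.
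\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
For the lower bound, fix vertices $j,k$ and $\eps>0$. Let $0\leq w\leq u$ and $h=u-w$. The set $K_j$ contains an $e^{-h}$-separated set of $\gtrsim e^{(\sigma-\eps)h}$ points. Each of these points is within distance $O(e^{-h})$ of a set $g_\bff(C_k)\subset E_j$ with $|r_\bff|\asymp e^{-h}$. To see this, stop a coding of the point at this scale and prolong the path, by boundedly many edges, to end at $k$. An interval of length $e^{-u}$ meets the sets chosen for only boundedly many of the points. Therefore
\[
N_{e^{-u}}(E_j)\gtrsim e^{(\sigma-\eps)(u-w)}N_{e^{-w}}(C_k).
\]

The upper bound is trivial if $\sigma=1$, since the supremum is then at least $u$. Otherwise take $s>\sigma$. As in (\ref{decomp}), $E_j$ is covered by sets $g_\bff(C_k)$ with $|r_\bff|\geq e^{-u}$ and sets $g_\bff(E_k)$ with $|r_\bff|\asymp e^{-u}$. Group the former according to the integer part $h$ of $-\log|r_\bff|$. Corollary \ref{count} gives
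\[
N_{e^{-u}}(E_j)\lesssim e^{su}+\sum_{0\leq h\leq u}e^{sh}\max_kN_{e^{-(u-h)}}(C_k).
\]
Letting $s$ decrease to $\sigma$ completes the proof.
\end{proof}

Now return to carpets. For each $i$ and $j$ there is a contracting similarity $g_{j,i}$ of $\R$ with $\pi_j\circ S_i=g_{j,i}\circ\pi_k$, where $k=j$ if $A_i$ is diagonal and $k=3-j$ otherwise. The sets $\pi_j(F_C)$ are thus inhomogeneous self-similar sets in the diagonal case. In the non-diagonal case they form a strongly connected graph-directed pair. Theorem \ref{line} gives
\begin{equation}\label{proj}
\log N_{e^{-u}}(\pi_jF_C)=\gamma_j(u)+o(u),
\end{equation}
and hence, by (\ref{tbounds}),
\begin{equation}\label{projdim}
\ubd\pi_j(F_C)\leq\tau_j(s)\qquad\text{for all }s>b.
\end{equation}
In the Bara\'nski class, the distinct maps $g_{j,i}$ satisfy the OSC for each $j$, so Corollary \ref{count} holds without Theorem (EO). In the Lalley--Gatzouras class this is true for $j=1$. The upper bound in (\ref{proj}) will only be applied to the projections $\pi_\bi$, which in that class are all equal to $\pi_1$. So neither class requires Theorem (EO).

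\subsection{Proof of Theorem \ref{upper}}\label{upperproof}

By Lemma \ref{series}(1) we must show that
\[
\ubd F_C=\inf\Big\{s>b:\ \sum_{\bi\in\I^*}\psi^s(A_\bi)<\infty\Big\}.
\]
This also proves the last sentence of the theorem, by (\ref{rho}), since in the Lalley--Gatzouras class $c_\bi\geq d_\bi$ for all $\bi$.

\emph{Upper bound.} Suppose the series converges at $s>b$, and let $\eps>0$. Consider a term of the first sum in (\ref{cover}), and let $\pi_\bi=\pi_j$. By the definition of $t_j(s)$ it is
\[
\lesssim\Big(\frac{\alpha_2(\bi)}{\delta}\Big)^s\Big(\frac{\alpha_1(\bi)}{\alpha_2(\bi)}\Big)^{\tau_j(s)+\eps}\leq\delta^{-s-\eps}\psi^s(A_\bi).
\]
By (\ref{projdim}), and since $\alpha_2(\bi)\asymp\delta$, a term of the second sum is
\[
\lesssim\Big(\frac{\alpha_1(\bi)}{\delta}\Big)^{\tau_j(s)+\eps}\lesssim\delta^{-s-\eps}\psi^s(A_\bi).
\]
Summing gives $N_\delta(F_C)\lesssim\delta^{-s-\eps}$, so $\ubd F_C\leq s$.

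\emph{Lower bound.} Let $s>\ubd F_C$, so that $s>b$. We claim that $n(A)\psi^s(A)\leq1$ for every diagonal $A\in\mathcal A$. This is trivial for the identity. Otherwise write $c=c_A$ and $d=d_A$, and assume by symmetry that $c\geq d$. Applying (\ref{key}) to $A^k$ with $\delta=d^ke^{-v}$, and using (F2), gives
\begin{equation}\label{powers}
n(A)^k\,N_{v+k\log(c/d),\,v}(F_C)\lesssim d^{-ks}e^{sv}\qquad(k\in\mathbb N,\ v\geq0).
\end{equation}
If $c=d$, the claim follows by letting $k\to\infty$. If $c>d$, define $t$ by $n(A)d^s(c/d)^t=1$. Then (\ref{powers}) says that
\[
N_{u,v}(F_C)\lesssim e^{sv+t(u-v)}
\]
whenever $u-v$ is a positive multiple of $\log(c/d)$. The same bound then holds for all $u\geq v\geq0$, with a constant depending on $A$. Since $F_C$ contains $C$ and $F_\emptyset$, we deduce that $t\geq t_1(s)$ and $t\geq s_1$. In the non-diagonal case $F_C$ also contains an anti-diagonal image of $C$, so $t\geq t_2(s)$ as well. Thus $t\geq\tau_1(s)$, which is the claim.

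Since the functions $\tau_j$ are non-increasing, $\psi^{s+\eps}\leq\psi^s\alpha_2^\eps$. By Lemma \ref{series}(2) the series converges at $s+\eps$ for every $\eps>0$. \qed

\subsection{Proof of Theorem \ref{lower}}

For $x,y\geq0$ let
\[
W(x,y)=\max\{\log n(A):\ A\in\mathcal A,\ c_A\geq e^{-x},\ d_A\geq e^{-y}\}.
\]

\begin{lma}\label{growth}
The function $H$ is continuous, and $W(x,y)=H(x,y)+o(T)$ uniformly for $0\leq x,y\leq T$.
\end{lma}

\begin{proof}
Define $W_0$ in the same way as $W$, using only diagonal $A$. By (F2), $W_0$ is superadditive and
\[
W_0(x,y)\leq W(x,y)\leq W_0\big(x+O(1),y+O(1)\big).
\]
Also $W_0$ is non-decreasing in each variable. The words being counted have length $O(\min\{x,y\})$, so $0\leq W_0(x,y)\lesssim\min\{x,y\}$. By Fekete's lemma the limit
\[
H_0(x,y)=\lim_{T\to\infty}W_0(Tx,Ty)/T
\]
exists, and $H_0\geq W_0$. The function $H_0$ is homogeneous and superadditive, hence concave. The bound by $\min\{x,y\}$ makes it continuous up to the boundary of the quadrant. By monotonicity the convergence is locally uniform. It remains to show that $H_0=H$.

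If $p,q\geq0$ and $\rho(p,q)<1$, then $n(A)c_A^pd_A^q\lesssim1$ by (\ref{rho}). So $H_0(x,y)\leq px+qy$, which proves $H_0\leq H$.

Conversely, $H_0$ is the infimum of the linear functions $px+qy$ which majorise it on the quadrant. For any such function, $p,q\geq0$ and $n(A)c_A^pd_A^q\leq1$ for all diagonal $A$. By (F1), (F2) and (\ref{rho}), we get $\rho(p+\eps,q+\eps)<1$ for all $\eps>0$. Hence $H\leq H_0$.
\end{proof}

Let $\delta=e^{-T}$. Given $0\leq u,v\leq T$, choose $A$ attaining $W(T-u,T-v)$. Then (\ref{key}) and Lemma \ref{growth} give
\[
\log N_\delta(F_C)\geq H(T-u,T-v)+\log N_{u,v}(F_C)-o(T).
\]
Since $C\subset F_C$, and by the lower bound in (\ref{proj}),
\[
\log N_{u,v}(F_C)\geq\max\{\beta(u,v),\gamma_1(u),\gamma_2(v)\}-o(T).
\]
Thus $\log N_\delta(F_C)\geq\Gamma(T)-o(T)$.

For the reverse inequality, group the words in (\ref{cover}) by their linear part $A$. By (F1) there are $e^{o(T)}$ groups. In the first sum, put $u=\log(c_A/\delta)$ and $v=\log(d_A/\delta)$. By Lemma \ref{growth} the group contributes at most
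\[
\exp\big(H(T-u,T-v)+\beta(u,v)+o(T)\big).
\]
In the second sum, suppose that $c_A\geq d_A$, and put $u=(\log(c_A/\delta))_+$. Then $c_A\asymp e^{-(T-u)}$ and $d_A\asymp e^{-T}$. By Lemma \ref{growth} and (\ref{proj}), the group contributes at most
\[
\exp\big(H(T-u,T)+\gamma_1(u)+o(T)\big).
\]
The case $c_A<d_A$ is symmetric. Every group therefore contributes at most $e^{\Gamma(T)+o(T)}$. \qed

\subsection{Proof of Theorem \ref{range}}

\emph{Part (1).} The set of pairs $(s,t)$ such that $N_{u,v}(C)\lesssim e^{sv+t(u-v)}$ for $u\geq v\geq0$ is convex, and is preserved by increasing either coordinate. We have the three bounds
\[
N_{u,v}(C)\leq N_{u,u}(C),\qquad N_{u,v}(C)\lesssim e^{u-v}N_{v,v}(C),
\]
\[
N_{u,v}(C)\leq N_{e^{-u}}(\pi_1C)\,N_{e^{-v}}(\pi_2C).
\]
They show that this set contains $(b+\eps,\min\{1,b\}+\eps)$ and $(a_1+a_2+2\eps,a_1+\eps)$ for every $\eps>0$. Hence $a_1\leq t_1\leq t_1^+$, and similarly $a_2\leq t_2\leq t_2^+$. By Lemma \ref{series}(1), the right hand side of (\ref{formula}) is monotone in $t_1$ and $t_2$. So (1) follows from Theorem \ref{upper}.

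\emph{Part (2).} Let $s>\lbd F_C\geq b$, and let $\tau_1,\tau_2$ be the constants used to define $D_-$. Then $\lbd\pi_j(F_C)\geq\tau_j$. Let $A\in\mathcal A$ be diagonal and not the identity, with $c=c_A\geq d=d_A$, say. By (\ref{key}), for infinitely many $k$,
\[
n(A)^k\,N_{(d/c)^k}(\pi_1F_C)\lesssim N_{d^k}(F_C)\leq d^{-ks}.
\]
Taking $k$th roots gives $n(A)\psi(A)\leq1$. Lemma \ref{series} now yields $D_-\leq s$.

\emph{Part (3).} Call $\phi:[0,\infty)^2\to[0,\infty)$ \emph{admissible} if it is non-decreasing and $1$-Lipschitz in each variable, $\phi(0,0)=0$, and $\phi(u,v)\leq\phi(u,0)+\phi(0,v)$. The following lemma is an analogue for rectangles of the realisation theorem for two-scale branching functions in \cite{OR}.

\begin{lma}\label{realise}
For every admissible $\phi$ there is a compact set $C\subset[0,1]^2$ with $\log N_{u,v}(C)=\phi(u,v)+o(u+v)$ as $u+v\to\infty$.
\end{lma}

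\begin{proof}
For integers $k,l\geq0$, put $m_1=\phi(k,0)\leq k$ and $m_2=\phi(k,l)-m_1$. Then $0\leq m_2\leq\phi(0,l)\leq l$. Let
\[
C_{k,l}=\{(ie^{-k},je^{-l}):\ i,j\in\mathbb Z,\ 0\leq i<e^{m_1},\ 0\leq j<e^{m_2}\}\subset[0,1]^2.
\]
Then $N_{k,l}(C_{k,l})\gtrsim e^{\phi(k,l)}$, and for all $u,v\geq0$,
\[
\log N_{u,v}(C_{k,l})\leq\big(m_1-(k-u)_+\big)_++\big(m_2-(l-v)_+\big)_++O(1).
\]
The sum of the two positive parts is at most $\phi(u,v)$. Indeed, if both are non-zero this follows from the monotonicity and Lipschitz properties. If only one is non-zero, the same properties bound it by $\phi(u,0)$ or by $\phi(0,v)$. Now let
\[
C=\{(0,0)\}\cup\bigcup_{k,l\geq0}e^{-\sqrt{k+l}}\,C_{k,l}.
\]
This set is compact. The pieces with $\sqrt{k+l}\geq u+v$ all lie in one rectangle of width $e^{-u}$ and height $e^{-v}$, so $N_{u,v}(C)\lesssim(1+u+v)^4e^{\phi(u,v)}$. The piece with $k=\lfloor u\rfloor$ and $l=\lfloor v\rfloor$ gives $N_{u,v}(C)\gtrsim e^{\phi(u,v)-2\sqrt{u+v}}$.
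\end{proof}

Define
\begin{align*}
\phi_0(u,v)&=b\min\{u,v\}+a_1(u-v)_++a_2(v-u)_+,\\
\phi_1(u,v)&=\min\big\{a_1u+a_2v,\ \ b\min\{u,v\}+\min\{1,b\}\,|u-v|\big\},
\end{align*}
and $\phi_\lambda=(1-\lambda)\phi_0+\lambda\phi_1$ for $0\leq\lambda\leq1$. By (\ref{triple}) these functions are admissible and non-decreasing in $\lambda$. They satisfy $\phi_\lambda(u,0)=a_1u$, $\phi_\lambda(0,v)=a_2v$ and $\phi_\lambda(u,u)=bu$. Let $C_\lambda$ be the set given by Lemma \ref{realise} for $\phi_\lambda$. Since $\phi_\lambda$ and $H$ are homogeneous, Theorem \ref{lower} shows that $D(\lambda)=\bd F_{C_\lambda}$ exists and is continuous in $\lambda$.

For $C_0$ we have $t_j=a_j$, so $D(0)=D_-$. We claim that $D(1)=D_+$. If $b=a_1+a_2$, then $D_-=D_+$ and this follows from (1). Otherwise put $w=(\min\{1,b\}-a_1)/(a_1+a_2-b)$. Along the ray $v=w(u-v)$ the two terms defining $\phi_1$ agree, and $\phi_1(u,v)=(a_1+(a_1+a_2)w)(u-v)$. Thus for $C_1$ and $b<s<a_1+a_2$,
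\[
t_1(s)\geq a_1+(a_1+a_2-s)w=t_1^+(s).
\]
So $t_1=t_1^+$, and similarly $t_2=t_2^+$, proving the claim.

Choose $\lambda\leq\lambda'$ with $D(\lambda)=x$ and $D(\lambda')=y$. Let $T_1=1$ and $T_{n+1}=4T_n^4$, and define
\[
\phi(u,v)=\max\Big\{\phi_\lambda(u,v),\ \sup_n\Big(\phi_{\lambda'}\big(\min\{u,T_n\},\min\{v,T_n\}\big)-\sqrt{T_n}\Big)\Big\}.
\]
Then $\phi_\lambda\leq\phi\leq\phi_{\lambda'}$, and $\phi$ is admissible. The corresponding set $C$ has the required box dimensions $a_1,a_2,b$. On $[0,T_n]^2$ we have $\phi\geq\phi_{\lambda'}-\sqrt{T_n}$. On $[0,T_n^2]^2$ we have $\phi\leq\phi_\lambda+2T_n$. By Theorem \ref{lower}, $\lbd F_C=x$ and $\ubd F_C=y$. \qed

\subsection{Proof of Theorem \ref{triangular} and Corollary \ref{all}}

In this section $c_\bi$ and $d_\bi$ are the moduli of the diagonal entries of $A_\bi$, and $\psi^s$ is defined from them as before. The lower left entry of $A_\bi$, which we call $q_\bi$, satisfies
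\begin{equation}\label{offdiag}
|q_\bi|\lesssim\sum_{l=1}^kd_{i_1\dots i_{l-1}}\,c_{i_{l+1}\dots i_k}\qquad(\bi=i_1\dots i_k).
\end{equation}
The set $\pi_1(F_C)$ is still an inhomogeneous self-similar set, so (\ref{projdim}) holds for $j=1$.

We use the following result of B\'ar\'any, Hochman and Rapaport \cite[Proposition 6.6]{BHR}: \emph{if a system as in Theorem \ref{triangular} has $c_i<d_i$ for all $i$, then the Hausdorff dimension of its attractor equals its affinity dimension}. For such a system, the affinity dimension, when at most $2$, is the solution $s$ of $\sum_ic_i^{s-\min\{1,s\}}d_i^{\min\{1,s\}}=1$.

\emph{Upper bound.} Suppose that $s>b$ satisfies both conditions in (\ref{formula}), and write $\tau_j=\tau_j(s)$. Split each word as $\bi=\bj\bk$ so as to minimise $c_\bj d_\bk$. Then every suffix of $\bj$ has $c\leq d$, and every prefix of $\bk$ has $c\geq d$. By (\ref{offdiag}), $|q_\bj|\lesssim|\bi|d_\bj$ and $|q_\bk|\lesssim|\bi|c_\bk$, where $|\bi|$ is the length of $\bi$. In other words, $A_\bj$ is a vertical shear followed by its diagonal part, and $A_\bk$ is its diagonal part followed by a vertical shear. Both shears have size $O(|\bi|)$.

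Put $h(\bi)=c_\bj d_\bk$ if $s\geq1$, and $h(\bi)=d_\bi$ if $s<1$. Appending a letter multiplies $h$ by a factor lying in a fixed compact subset of $(0,1)$. So (\ref{decomp}) holds with $h$ in place of $\alpha_2$. Its pieces are sets $S_\bi(E)$, where either $E=C$ and $h(\bi)\geq\delta$, or $E=F_C$ and $h(\bi)\asymp\delta$. In both cases $|\bi|\lesssim1+\log(1/\delta)$, so the shears alter covering numbers by a factor $\lesssim\delta^{-\eps}$ for any $\eps>0$.

Let $\delta'=\delta d_\bk/h(\bi)$. If $s\geq1$, then $\delta'=\delta/c_\bj$, and $A_\bj$ maps a square of side $\delta'$ into $\lesssim\delta^{-\eps}d_\bj/c_\bj$ squares of side $\delta$. If $s<1$, then $\delta'=\delta/d_\bj$, and $\lesssim\delta^{-\eps}$ squares suffice. In both cases
\[
N_\delta(S_\bi E)\lesssim\delta^{-\eps}\,c_\bj^{s-\tau_2}d_\bj^{\tau_2}\,(\delta'/\delta)^s\,N_{\delta'}(A_\bk E).
\]
If $E=C$ then $\delta'\leq d_\bk$, and if $E=F_C$ then $\delta'\asymp d_\bk$. Moreover $c_\bk/d_\bk\lesssim1/\delta$. The two estimates in the upper bound of Section \ref{upperproof} therefore give
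\[
N_{\delta'}(A_\bk E)\lesssim\delta^{-2\eps}(\delta')^{-s}\,c_\bk^{\tau_1}d_\bk^{s-\tau_1}.
\]
Summing over the pieces,
\[
N_\delta(F_C)\lesssim\delta^{-s-3\eps}\sum_{\bj\in\I^*}c_\bj^{s-\tau_2}d_\bj^{\tau_2}\sum_{\bk\in\I^*}c_\bk^{\tau_1}d_\bk^{s-\tau_1}.
\]
Both series converge, so $\ubd F_C\leq s$.

\emph{Lower bound.} Let $s>\ubd F_C$. Fix $c,d<1$, and suppose there are $n\geq1$ words with $(c_\bi,d_\bi)=(c,d)$. Let $\mathcal W_k$ be the set of the $n^k$ concatenations of $k$ such words. The sets $S_\bw(U)$, $\bw\in\mathcal W_k$, are disjoint subsets of $U$, and they project into an $O(c^k)$-neighbourhood of $\pi_1(F_\emptyset)$. Comparing areas gives $(ncd)^k\lesssim c^kN_{c^k}(\pi_1F_\emptyset)$, and so
\begin{equation}\label{area}
n\,c^{s_1}d\leq1.
\end{equation}
By the strong OSC we can fix a word $\bu$ with $E=S_\bu(F_C)\subset U$. We claim that $n\psi^s\leq1$, where $\psi^s$ is evaluated at $(c,d)$.

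Suppose first that $c\geq d$. For $\bw\in\mathcal W_k$ we have $|q_\bw|\lesssim kc^k$, so $A_\bw$ is its diagonal part followed by a shear of size $O(k)$. Since $E$ is a compact subset of $U$, the sets $S_\bw(E)$ are separated by $\gtrsim d^k/k$. Also $N_{u,v}(E)\asymp N_{u,v}(F_C)$ for $u\geq v\geq0$, because $A_\bu$ is lower triangular. Hence (\ref{powers}) holds, with $n$ in place of $n(A)$, up to a factor polynomial in $k$. This factor only changes $t$ to $t+\eps$ in the argument following (\ref{powers}), and the claim follows.

Now suppose that $c<d$. If $s>2$ the claim follows from (\ref{area}), and if $n=1$ it is trivial. So let $s\leq2$ and $n\geq2$. Consider the subsystem $\{S_{\bw\bu}:\bw\in\mathcal W_k\}$, with $k$ large. If its matrices have a common non-vertical eigenline, choose $i$ such that $A_i$ does not preserve that line, and append $i$ to one of the words. Each matrix has exactly one non-vertical eigenline, so the resulting system is not simultaneously diagonalisable. It is strongly separated, and its diagonal entries are comparable in modulus to $c^k$ and $d^k$. Its attractor lies in $F_C$, and so has dimension less than $s$. The result quoted above gives
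\[
n^k\big(c^{s-\tau_2(s)}d^{\tau_2(s)}\big)^k\lesssim1.
\]
Letting $k\to\infty$ proves the claim.

Let $s'>s$. We have $\psi^{s'}\leq\psi^s\max\{c,d\}^{s'-s}$, and (F1) holds for the pairs $(c,d)$. So $\sum_\bi\psi^{s'}(A_\bi)<\infty$. If $s'\leq\tau_1(s')+\tau_2(s')$, then both conditions in (\ref{formula}) hold at $s'$, as in Lemma \ref{series}(1). Otherwise $\tau_2(s')=1$, and both conditions follow from (\ref{area}), as in the second case of that proof with $s_2=1$. This proves Theorem \ref{triangular}. \qed

\begin{proof}[Proof of Corollary \ref{all}]
If the linear parts preserve a pair of lines, take unit vectors along these lines as a basis. In this basis the IFS is a carpet. If they preserve a line but no pair of lines, rotate the line to be vertical and apply Theorem \ref{triangular}.

Suppose they preserve neither. If the maps are similarities in some coordinates, then (\ref{expected}) holds by \cite{Fsim}. This covers the case of a finite invariant set of three or more lines, since the linear parts then generate a finite group modulo scalars. In the remaining case the system is non-conformal and totally irreducible. By the main theorem of \cite{BHR}, $\hd F_\emptyset$ then equals the affinity dimension, and (\ref{expected}) follows from the bound of \cite{BF}.
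\end{proof}

\end{document}
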